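# Quasisymmetric classification of hyperbolic gasket Julia sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach a positive rational number, the *bias*, to each contact point of a hyperbolic gasket Julia set. A homeomorphism between two such sets is quasisymmetric if and only if it respects the bias. We deduce that all homeomorphisms of the Julia set of a critically fixed anti-rational map are quasisymmetric exactly when the associated graph is polyhedral. We also show that the bias can be prescribed. Thus every topological type of hyperbolic gasket contains infinitely many quasisymmetry classes, and some hyperbolic Julia set homeomorphic to the Apollonian gasket has no nontrivial quasisymmetry.

## 1. Introduction

Following [LN], a *gasket* is a locally connected continuum $J\subset\widehat{\mathbb C}$ with empty interior such that:

- its complementary components are Jordan domains;
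- two of their boundaries share at most one point, called a *contact point*, and no three share a point;
- the *contact graph* $\Gamma$, whose vertices are the components and whose edges are the contact points, is connected.

A *hyperbolic gasket* is a gasket that is the Julia set of a hyperbolic rational map. Anti-rational maps are included by passing to the second iterate. The groups $\mathrm{Homeo}(J)\supset \mathrm{QS}(J)$ of homeomorphisms and quasisymmetries include orientation-reversing maps.

### Previous results

Critically fixed anti-rational maps $g_\Theta$ are classified by 2-connected simple plane graphs $\Theta$ [LLM, GH]. The Julia set $J(g_\Theta)$ is homeomorphic to the limit set $\Lambda_\Theta$ of the group $H_\Theta$ generated by reflections in a circle packing with contact graph $\Theta$. It is a gasket exactly when $\Theta$ is polyhedral, that is, 3-connected [LLM, Theorems 1.1 and 1.4].

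Lodge, Lyubich, Merenkov and Mukherjee proved that $\mathrm{QS}(J(g_\Theta))=\mathrm{Homeo}(J(g_\Theta))$ when $\Theta$ is dual to a triangulation without separating triangles [LLMM, Theorem 7.2]. Their proof uses explicit generators of the homeomorphism group. The case of other graphs is left open in [LLMM] and [LLM].

The corresponding problem for Kleinian groups has since been solved. Homeomorphisms between geometrically finite round gasket limit sets are Möbius or anti-Möbius, by Luo and Zhang [LZ1]. Haïssinsky and Luo [HL] extended this to carpet-free Schottky limit sets.

For rational maps without critical points in the Julia set, Luo and Ntalampekos [LN] proved that a gasket Julia set is quasiconformally round exactly when all its contact points land on parabolic points of multiplicity three. This never happens for hyperbolic maps. Belk and Forrest [BF] construct quasisymmetries of finitely ramified Julia sets. Gao, Yang and Zeng [GYZ] classify the Julia sets of postcritically finite McMullen maps.

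Homeomorphic hyperbolic Julia sets can have different conformal dimensions [HP]. In conformal dimension one, Luo, Mj and Mukherjee proved universality theorems for basilicas and conjectured that topology determines the quasisymmetry class in general [LMM, Conjecture 1.14]. For Kleinian groups this is proved in [HL].

### New results

A *$k$-cycle* is an induced (chordless) cycle of $\Gamma$ of length at most $k$. Its *size* is the diameter of its set of contact points.

Let $e$ be an oriented edge. A small induced cycle through $e$ lies on the left or on the right of $e$. Let $k(e)$ be the least $k$ for which there are arbitrarily small $k$-cycles through $e$ on both sides. The $k(e)$-cycles through $e$ are the *rungs* of $e$. Let $N_+(t)$ and $N_-(t)$ count the left and right rungs of size at least $t$, ignoring finitely many large ones. The *bias* of $e$ is
$$\beta(e)=\lim_{t\to0}\frac{N_+(t)}{N_-(t)}.$$
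The reversed edge satisfies $\beta(\bar e)=1/\beta(e)$. We call $J$ *balanced* if $\beta\equiv1$.

A homeomorphism between hyperbolic gaskets extends to the sphere (Lemma 2.6). It therefore acts on contact graphs, and it either preserves or reverses orientation.

**Theorem A.** *The bias of a hyperbolic gasket is well defined and takes finitely many values, all positive and rational. For a homeomorphism $h:J\to J'$ between hyperbolic gaskets, the following are equivalent.*

1. *$h$ is quasisymmetric.*
2. *$h$ extends to a quasiconformal or anti-quasiconformal map of the sphere.*
3. *$\beta(he)=\beta(e)^{\pm1}$ for every oriented edge $e$, with sign $+$ if $h$ preserves orientation and $-$ otherwise.*

No relation between $h$ and the dynamics is assumed.

**Theorem B.** *The equality $\mathrm{QS}(J(g_\Theta))=\mathrm{Homeo}(J(g_\Theta))$ holds if and only if $\Theta$ is polyhedral. If $\Theta$ and $\Theta'$ are polyhedral, every homeomorphism $J(g_\Theta)\to J(g_{\Theta'})$ is quasisymmetric.*

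For polyhedral $\Theta$, choose the packing that has an orthogonal dual packing, so that $\Lambda_\Theta$ is round. Combined with [LZ1, HL], Theorem B identifies $\mathrm{QS}(J(g_\Theta))$ with the group of Möbius and anti-Möbius symmetries of $\Lambda_\Theta$, which contains $H_\Theta$ with finite index. Two such Julia sets are quasisymmetrically equivalent exactly when their reflection groups are commensurable up to conjugacy.

**Theorem C.**

1. *Every hyperbolic gasket is homeomorphic to infinitely many pairwise quasisymmetrically inequivalent Julia sets of postcritically finite hyperbolic rational maps. They all have conformal dimension one.*
2. *Every hyperbolic gasket is homeomorphic to a balanced one. The latter is unique up to quasisymmetry and satisfies $\mathrm{QS}=\mathrm{Homeo}$.*
3. *There is a postcritically finite hyperbolic rational map whose Julia set is homeomorphic to the Apollonian gasket and has trivial quasisymmetry group.*

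In particular, universality in conformal dimension one fails for hyperbolic rational maps.

The idea of the proof is that chordless cycles of bounded length are topologically defined, yet each has a definite location and scale. They determine the quasisymmetric geometry, except for how scales on the two sides of a contact point are matched. The bias records that matching. It is analogous to the stretch factors of [CM] in group theory.

## 2. Geometry of hyperbolic gaskets

Let $f$ be a hyperbolic rational map with gasket Julia set $J$. Write $|S|$ for Euclidean diameter. Normalize so that $\infty$ is an attracting periodic point and $|J|=1$.

"Component" means Fatou component, and $|U|$ means $|\partial U|$. For each $\varepsilon>0$, only finitely many components have $|U|\ge\varepsilon$. The size of a cycle $C$ is denoted $|C|$.

We identify edges with their contact points. A subgraph *lies in* a set $S$ if all its contact points do. We write $\Gamma[S]$ for the induced subgraph on the components whose boundaries meet $S$.

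Fix a homeomorphism of each $\overline U$ with the closed unit disc. This gives $U$ a centre and radii. Draw each edge as the union of the two radii ending at its contact point. Finite subgraphs of $\Gamma$ then become plane graphs.

**Lemma 2.1.** *For $x\in J$, the map $f$ sends the components whose boundaries contain $x$ bijectively to those whose boundaries contain $f(x)$.*

*Proof.* The map $f$ is a local homeomorphism at $x$. If $f(x)\in\partial V$, the Schoenflies theorem gives a small neighbourhood $N$ of $f(x)$ with $N\cap V$ connected. The local preimage of $N\cap V$ lies in a single component. This is the unique component at $x$ that maps to $V$. ∎

Thus $f$ maps edges to edges, and $f^{-n}(\partial V)$ is a disjoint union of finitely many curves $\partial U$. Every edge is preperiodic and only finitely many are periodic, since the same holds for components.

The next lemma is a form of the standard conformal elevator; compare [BLM].

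**Lemma 2.2 (zoom).** *There is $L\ge1$ such that for every disc $B=B(x,r)$ with $x\in J$ and $r\le1$, some iterate $\phi=f^n$ has the following properties.*

*(a) $L^{-1}|y-z|\le r|\phi y-\phi z|\le L|y-z|$ on $B$, and $\phi B\supset B(\phi x,1/L)$.*

*(b) Suppose $y\in B\cap\partial U$, $z\in B\cap\partial V$, and $\phi U,\phi V$ are equal or adjacent. Then some point of $\partial U\cap\partial V$ is joined to $y$ in $\partial U$, and to $z$ in $\partial V$, by arcs inside $B(x,Lr)$.*

*(c) $\phi:\Gamma[B]\to\Gamma[\phi B]$ is an isomorphism. It matches the edges lying in $B$ with those lying in $\phi B$.*

*Property (c) also holds for any fixed iterate of $f$ on all sufficiently small discs centred at $x$.*

*Proof.* For each $\varepsilon>0$ there is $\delta\in(0,\varepsilon)$ with the following property. If $U,V$ are equal or adjacent, $y\in\partial U$, $z\in\partial V$ and $|y-z|<\delta$, then arcs as in (b) exist inside $B(y,\varepsilon)$. For $U=V$ this holds because all but finitely many of the Jordan curves $\partial U$ are small. For $U\ne V$ it then suffices to know that the contact point is close to $y$. This is clear if one of the two curves is small, and follows from compactness for the finitely many remaining pairs.

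By hyperbolicity there is $\varepsilon>0$ such that the inverse branch $\psi$ of $f^n$ with $\psi(f^nx)=x$ is always finite and univalent on $B(f^nx,4\varepsilon)$. Put $\lambda_n=|(f^n)'(x)|^{-1}$. By Koebe's theorem, $\psi/\lambda_n$ is uniformly bi-Lipschitz on $B(f^nx,2\varepsilon)$.

The numbers $\lambda_n$ tend to zero, and consecutive ones are uniformly comparable. So for $r$ below a fixed threshold we can choose $n$ with $\lambda_n\asymp r$ and $B\subset\psi(B(f^nx,\delta/2))$. This gives (a). Pulling back the arcs from the first paragraph by $\psi$ gives (b), since the pulled-back arcs stay in $\partial U$ and $\partial V$ by Lemma 2.1. For larger $r$, take $n=0$ and enlarge $L$.

Property (c) follows from (b) and Lemma 2.1. The same pullback argument proves the last assertion. ∎

**Lemma 2.3.** *There is $A>2$ such that, for all $x\in J$ and $t>0$:*

*(i) Any $y,z\in\partial U$ are joined by an arc of $\partial U$ of diameter at most $A|y-z|$.*

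*(ii) If the boundaries of two adjacent components meet $\overline B(x,t)$, their contact point lies in $B(x,At)$.*

*(iii) At most two components with $|U|\ge At$ have boundary meeting $\overline B(x,t)$. If there are two, they are adjacent.*

*(iv) If the relative boundary of $\Omega\subset J$ lies in $\overline B(x,t)$, then $\Omega$ or $J\setminus\Omega$ lies in $B(x,At)$.*

*Proof.* Parts (i) and (ii) follow from Lemma 2.2(b) with radii $2|y-z|$ and $2t$. They are trivial when these radii exceed $1$.

For (iii), take two or three such components and zoom at $B(x,At)$. Their images are distinct and have diameter at least $1/(2L)$, so they belong to a finite family independent of $A$. Their boundaries meet $\overline B(\phi x,L/A)$. If $A$ is large, compactness forces these boundaries to have a common point. Hence there are only two, and Lemma 2.2(c) shows that the original components are adjacent.

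For (iv), let $A_0$ be a constant for (i), take $A\ge2A_0+2$, and put $S=\mathbb C\setminus B(x,At)$. Two points of $\partial U\cap S$ are joined by an arc of $\partial U$ missing $\overline B(x,t)$. Otherwise they would be separated on $\partial U$ by two points of $\overline B(x,t)$, contradicting (i). So the indicator function of $\Omega$ is constant on each $\partial U\cap S$.

Join any two points of $J\cap S$ by a path in $S$. The indicator is locally constant on the closed set of times at which the path is in $J$. It takes equal values at the ends of each complementary interval. Hence it is constant on $J\cap S$. ∎

**Lemma 2.4.** *For each $k$ there is $c_k\in(0,1)$ such that distinct contact points of a $k$-cycle $C$ are at distance at least $c_k|C|$. Moreover, the number of $k$-cycles of size at least $\varepsilon r$ lying in a disc $B(x,r)$, $x\in J$, is bounded in terms of $k$ and $\varepsilon$.*

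*Proof.* Suppose two contact points satisfy $0<|x-x'|<\frac12(2A)^{-k-1}|C|$. By the pigeonhole principle there is $t\ge|x-x'|$ such that every edge $q$ of $C$ is either *inner*, with $|q-x|\le t$, or *outer*, with $|q-x|\ge2At$, and some edge is outer.

At least two vertices of $C$ are incident to both an inner and an outer edge. By Lemma 2.3(ii),(iii), there are exactly two, and they touch inside $B(x,At)$. Since $C$ is induced, they are joined by an inner edge of $C$. All the other edges are then outer. This is impossible, because $x$ and $x'$ are both inner.

It follows that each vertex of a $k$-cycle has $|U|\ge c_k|C|$. So only finitely many $k$-cycles exceed a given size. This proves the last assertion for $r>1$, and zooming proves it for $r\le1$. ∎

The *mesh* of a finite subgraph is the maximum of $|J\cap\overline P|$ over its faces $P$. The exhaustion below is the one used in [LZ2, LN].

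**Lemma 2.5.** *(a) There are finite connected subgraphs $\Gamma_0\subset\Gamma_1\subset\cdots$ with union $\Gamma$ and mesh tending to zero.*

*(b) If two components are joined by a path in an open set $O\subset\widehat{\mathbb C}$, then they are joined by a path of $\Gamma$ lying in $O$.*

*Proof.* Take a finite connected subgraph containing all periodic components and all components that meet the postcritical set. Add its forward images and pass to the induced subgraph. This gives a finite connected $\Gamma_0$ with $f\Gamma_0\subset\Gamma_0$. Put $\Gamma_n=f^{-n}\Gamma_0$ and
$$K_n=\bigcup_{U\in\Gamma_n}\overline U=f^{-n}K_0.$$
Call the complementary domains of $K_n$ *tiles* of level $n$.

Tiles of level $0$ are simply connected and avoid the postcritical set. Hence all tiles are univalent pullbacks of these, and $K_n$ and $\Gamma_n$ are connected.

There are finitely many tiles of level $0$. Their closures avoid the closure of the postcritical set, and their Riemann maps extend continuously to the closed disc. Each is therefore a finite union of arbitrarily small connected sets. By expansion, the maximal diameter of a tile of level $n$ tends to zero. Since $\Gamma_n$ is induced, each of its faces consists of one tile together with the adjoining sectors of components. This proves (a).

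For (b), let $\alpha$ be the path. Choose $n$ so that both components belong to $\Gamma_n$ and all closed tiles meeting $\alpha$ lie in $O$. The union of $\alpha\cap K_n$ with the boundaries of those tiles is a connected subset of $O\cap K_n$. It is covered by the finitely many closed sets $\overline U$, $U\in\Gamma_n$. Hence there is a chain of these sets from one given component to the other, with consecutive members meeting in $O$. ∎

In particular, contact points are dense in $J$. Also, $\Gamma$ stays connected after removing one vertex, or after removing finitely many edges.

**Lemma 2.6** (compare [LLMM, Lemma 3.1]). *Every embedding $h:J\to\widehat{\mathbb C}$ extends to a homeomorphism of the sphere.*

*Proof.* The set $J\setminus\partial U$ is connected, because it contains the dense connected set $\bigcup_{W\ne U}(\partial W\setminus\partial U)$. So $h(\partial U)$ bounds a Jordan domain disjoint from $h(J)$. These domains are pairwise disjoint and their diameters tend to zero. Extending $h$ over each $U$ gives a continuous injection of the sphere into itself, which must be onto. ∎

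## 3. Rungs and the bias

Let $e=(U,V)$ be an oriented edge with contact point $p$. The drawn edge cuts a small disc neighbourhood of $p$ into a left half ($+$) and a right half ($-$). The two ends of $\partial U\setminus\{p\}$ lie on different sides.

Let $C$ be a small induced cycle through $e$. By Lemma 2.3(iii), its vertices other than $U,V$ are small. Their boundaries form a connected set that misses the drawn edge, so this set lies on one side. This defines the side of $C$. It is also the side of the *foot* of $C$, meaning its contact point on $\partial U$ other than $p$.

**Lemma 3.1.** *The number $k(e)$ is finite and satisfies $k(fe)=k(e)$. In particular, it is bounded.*

*Proof.* Each half of an arbitrarily small neighbourhood of $p$ meets both $U$ and $V$. Lemma 2.5(b) gives a path of $\Gamma$ from $U$ to $V$ lying in that half. Among the paths from $U$ to $V$ that use only its vertices and avoid the edge $e$, take a shortest one. Together with $e$ it forms a small induced cycle on the chosen side.

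If $e$ is periodic, pull this cycle back repeatedly by the local inverse of an iterate fixing $e$. By Lemma 2.2(c), we obtain arbitrarily small induced cycles of the same length on the same side.

For any $e$ and $k$, Lemma 2.2(c) also shows that $f$ matches the sufficiently small $k$-cycles through $e$ with those through $fe$, preserving sides. Since every edge lands on one of finitely many periodic edges, the lemma follows. ∎

The rungs are determined by topology: $k(e)$ is the least $k$ such that feet of $k$-cycles through $e$ accumulate at $p$ from both sides.

By Lemma 2.4, a rung $D$ with foot $q$ satisfies $|D|\asymp|q-p|$, and only finitely many rungs exceed a given size. We can therefore list the rungs as $(D_n)_{n\in\mathbb Z}$, in the order of their feet $q_n$ along $\partial U\setminus\{p\}$, with $n\to+\infty$ on the left. Rungs with the same foot have comparable sizes, so the way ties are broken will not matter.

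Suppose an iterate $g$ fixes the oriented edge $e$. It preserves the order of the feet near $p$, so
$$g(q_{\pm n})=q_{\pm(n-m_\pm)}\qquad(n\text{ large})\tag{3.1}$$
for some integers $m_\pm$. These are positive because $p$ is repelling. Linearizing $g$ at $p$ gives
$$|D_{\pm n}|\asymp\exp(-n/\nu_\pm),\qquad \nu_\pm=m_\pm/\log|g'(p)|.$$

Since $f$ is locally bi-Lipschitz on $J$, asymptotics of this form hold at every edge, with $\nu_\pm(fe)=\nu_\pm(e)$. Thus $N_\pm(t)=\nu_\pm\log(1/t)+O(1)$, and
$$\beta=\nu_+/\nu_-,\qquad \beta\circ f=\beta,\qquad \beta(e)=m_+/m_-\ \text{ for periodic }e.\tag{3.2}$$
This proves the first assertion of Theorem A. We next make the asymptotics uniform in $e$.

**Lemma 3.2.** *Put $s_e=\min(|U|,|V|)$. After a shift of the index,*
$$|D_{\pm n}|\asymp s_e\exp(-n/\nu_\pm(e))\qquad(n\ge0),$$
*with constants independent of $e$.*

*Proof.* Write $s=s_e$ and zoom at $B=B(p,s)$. The edge $e^*=\phi e$ has $s_{e^*}\ge1/(2L)$, so it belongs to a fixed finite set. Fix listings $(D_n^*)$ for the edges of this set. The estimate holds for them with a common constant.

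Let $c$ be the constant of Lemma 2.4 for the largest value of $k(\cdot)$, and put $\varepsilon=c/(4L^2)$. Let $I$ be the arc of $\partial U\cap B(p,\varepsilon s)$ containing $p$.

A rung of $e$ with foot in $I$ has size less than $s$, so it lies in $B$. A rung of $e^*$ with foot in $\phi I$ has size less than $1/L$, so it lies in $\phi B$. Hence $\phi$ matches these two families. It preserves the order of the feet and multiplies sizes by a factor comparable to $1/s$.

The endpoints of $\phi I$ are at distance at least $\varepsilon/L$ from $\phi p$. So the second family consists of two tails $n\le n_-$ and $n\ge n_+$, with $n_+$ bounded above and $n_-$ bounded below. Since $n_-<n_+$, both are bounded.

Every remaining rung of $e$ has size at least $\varepsilon s/A$ by Lemma 2.3(i), and at most $s/c$ by Lemma 2.4. Their number is therefore bounded, again by Lemma 2.4. The estimate follows. ∎

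From now on we index rungs as in Lemma 3.2.

**Lemma 3.3.** *There are $k_0$ and $\varepsilon_0>0$ such that in every disc $B(x,r)$, with $x\in J$ and $r\le1$, lies a $k_0$-cycle of size at least $\varepsilon_0r$.*

*Proof.* Contact points are dense and have arbitrarily small rungs. By compactness, there is a finite family of induced cycles such that one of them lies in each disc $B(y,1/L)$, $y\in J$. Pull back by Lemma 2.2. ∎

**Lemma 3.4.** *Put $A_1=A^2+A+1$. Let $e=(U,V)$ be an edge and $W\ne U,V$ a vertex of $\Gamma[B(x,t)]$, where $x\in J$. Then there are a rung $D$ of $e$ and a path in $\Gamma\setminus\{U,V\}$ from $W$ to a vertex of $D$, both lying in $B(x,A_1t)$.*

*Proof.* The contact point $p$ of $e$ lies in $B(x,At)$. Choose a segment in $B(x,t)\setminus\{p\}$ from $W$ to $U$, and let $y$ be its first point in $\overline U\cup\overline V$. Since $e$ and $\bar e$ have the same rungs, we may assume $y\in\partial U$.

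By Lemma 2.3(i), an arc of $\partial U$ inside $B(x,A_1t)$ joins $y$ to $p$. It contains the foot $q$ of an arbitrarily small rung $D$. Let $W'$ be the vertex of $D$ touching $U$ at $q$.

The subarc from $y$ to $q$ misses $\overline V$. By the Schoenflies theorem, we can push it slightly off $\overline U$. This gives a path from $W$ to $W'$ in $B(x,A_1t)\setminus(\overline U\cup\overline V)$. Now apply Lemma 2.5(b). ∎

## 4. Proof of Theorem A

Complex conjugation inverts the bias, so we may assume that $h$ preserves orientation. We choose the constants of Sections 2 and 3 to work for both gaskets. Primes denote objects associated with $J'$ and $he$. The implication (2)⇒(1) is standard.

### (1) implies (3)

Fix $e$ and put $m=\lfloor n/\beta(e)\rfloor$. Then $|q_n-p|\asymp|q_{-m}-p|$ as $n\to\infty$. Quasisymmetry gives $|hq_n-hp|\asymp|hq_{-m}-hp|$. Since $h$ preserves rungs and their order,
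$$n/\nu'_+=m/\nu'_-+O(1).$$
Hence $\beta(he)=\beta(e)$.

### (3) implies (1)

Assume (3). Constants may now depend on $h$.

**Lemma 4.1.** *For every $M$ there is $K$ such that any two rungs $D,\widetilde D$ of the same edge with $|D|\le M|\widetilde D|$ satisfy $|hD|\le K|h\widetilde D|$.*

*Proof.* Breaking ties compatibly, we have $hD_n=D'_{n+j}$ for an integer $j=j(e)$. We first show that $j$ is bounded.

Orient the drawn cycle $D_n$ by $e$. Let $\Omega_n$ be the part of $J$ in the closed Jordan domain on its left. Its relative boundary lies in $\overline B(p,|D_n|)$, and $h\Omega_n=\Omega'_{n+j}$.

For large $n$, uniformly in $e$, Lemma 3.2 places $q_0$ outside both discs $B(p,A|D_{\pm n}|)$. Also $q_0\in\Omega_{-n}\setminus\Omega_n$. By Lemma 2.3(iv),
$$\Omega_n\subset B(p,A|D_n|),\qquad J\setminus\Omega_{-n}\subset B(p,A|D_{-n}|).$$
So the diameters of these sets tend to zero uniformly in $e$. The same holds in $J'$.

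By uniform continuity of $h$, there is $N$, independent of $e$, such that $|h\Omega_N|<1/2$ and $|J'\setminus\Omega'_{-n}|<1/2$ for all $n\ge N$. If $j\le-2N$, then $h\Omega_N$ and its complement both have diameter less than $1/2$. This is impossible, since $J'$ is connected and has diameter $1$. The same argument for $h^{-1}$ bounds $j$ from above.

By (3), the ratio $\kappa=\nu_\pm/\nu'_\pm$ is the same for both signs. It takes finitely many positive values. Since $j$ is bounded, Lemma 3.2 gives
$$|hD|/s_{he}\asymp(|D|/s_e)^\kappa$$
for all rungs $D$ of $e$, uniformly in $e$. The lemma follows. ∎

The following is the main estimate.

**Proposition 4.2.** *For all $k$ and $M\ge1$ there is $M'$ with the following property. If $x$ is a contact point of a $k$-cycle $C$ and $y\in J$, then*
$$|y-x|\le M|C|\quad\Longrightarrow\quad|hy-hx|\le M'|hC|.$$

*Proof.* Put $\delta=1/(2A_1^2L)$, $r=2LM|C|/\delta$ and $B=B(x,r)$. Finitely many cycles can be absorbed into $M'$. So we may assume that $r\le1$ and $|h(J\cap B)|<1/2$.

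**Step 1: a bounded configuration.** Zoom at $B$. The $k$-cycle $C_*=\phi C$ has size at least $\delta/(2L^2M)$. Hence, with $x_*=\phi x$, the pair $(C_*,x_*)$ belongs to a finite set. Both $C_*$ and $\phi y$ lie in $B(x_*,\delta)$. For each pair in this finite set, make the following choices once and for all.

By Lemma 2.5(a), choose a compact set $\Omega\subset J$ with
$$J\cap B(x_*,\delta)\subset\Omega\subset B(x_*,2\delta)$$
whose relative boundary $E$ is a finite set of contact points. By Lemma 2.5(b), choose a finite connected induced subgraph $G_0\subset\Gamma[B(x_*,2\delta)]$ containing $C_*$ and the edges in $E$.

For $i=0,1$, build $G_{i+1}$ from $G_i$ as follows. For each edge $e$ of $G_i$ and each vertex $W\notin e$ of $G_i$, add a rung $D_i(e,W)$ and a path given by Lemma 3.4. Then pass to the induced subgraph. We obtain $G_2\subset\Gamma[B(x_*,1/L)]$, and all the selected rungs lie in this disc.

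Pull these objects back to $B$, keeping their names. Then $x,y\in\Omega$ and $C\subset G_0$. The number of edges of $G_2$ is at most a constant $N$, and all selected rungs have size comparable to $r$. By Lemma 4.1, the images under $h$ of two selected rungs of the same edge have size ratio at most a constant $K$.

**Step 2: $hE$ stays near $hC$.** Put $T=A+2K+2$. We claim that
$$|hq-hx|<T^{N+1}|hC|\qquad(q\in E).\tag{4.1}$$
Suppose this fails for some $q$. By the pigeonhole principle, there is $t\ge|hC|$ such that each edge $z$ of $G_2$ is either *inner*, with $|hz-hx|\le t$, or *outer*, with $|hz-hx|\ge Tt$, and $q$ is outer. All edges of $C$ are inner.

Call a vertex inner or outer if all its edges in $G_2$ are, and *mixed* otherwise. Adjacent vertices that are not mixed have the same type. By Lemma 2.3(ii),(iii) in $J'$, there are at most two mixed vertices. If there are two, an inner edge joins them.

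The connected graph $G_0$ has edges of both types. So it has a mixed vertex incident to an inner edge of $G_0$. At most one other vertex is mixed. Hence, for some $i\in\{0,1\}$, all mixed vertices of $G_{i+1}$ belong to $G_i$. Since $G_i$ is induced, it has an inner edge $e$ whose endpoints include all these mixed vertices.

Choose a vertex $W\notin e$ of $C$ and an endpoint $W'\notin e$ of $q$. Then $W$ is inner and $W'$ is outer.

Every vertex of $D_i(e,W)$ outside $e$ is connected to $W$ in $G_{i+1}$ without passing through the endpoints of $e$. These vertices are therefore inner, and $|hD_i(e,W)|\le2t$. In the same way, the vertices of $D_i(e,W')$ outside $e$ are outer. This rung also contains the inner edge $e$, so $|hD_i(e,W')|\ge(T-1)t$. Since $T-1>2K$, this contradicts Step 1 and proves (4.1).

**Step 3: conclusion.** The set $h\Omega$ has relative boundary $hE$. Its diameter is less than $1/2$, hence less than that of its complement. Lemma 2.3(iv) and (4.1) give
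$$|hy-hx|\le|h\Omega|\le2AT^{N+1}|hC|.\qquad∎$$

Now let $x,y,z\in J$ be distinct with $|x-y|\le|x-z|$, and put $t=|hx-hz|$. By Lemma 3.3, there is a $k_0$-cycle $C$ such that $hC$ lies in $B(hx,t)$ and $|hC|\ge\varepsilon_0t$. Let $w$ be a contact point of $C$.

Proposition 4.2 for $h^{-1}$ gives $|x-w|,|z-w|\le M_1|C|$. Hence $|y-w|\le3M_1|C|$. Proposition 4.2 for $h$ then gives $|hy-hw|\le M_2|hC|\le2M_2t$. Therefore
$$|hx-hy|\le(2M_2+1)|hx-hz|.$$
So $h$ is weakly quasisymmetric. A weakly quasisymmetric homeomorphism between connected doubling spaces is quasisymmetric [He, Theorem 10.19]. This proves (1).

### (1) implies (2)

After a Möbius change of coordinates, $h$ matches the boundaries of the unbounded components. By Lemma 2.3(i), all component boundaries are uniform quasicircles. By the Beurling–Ahlfors theorem, each $h|_{\partial U}$ extends to an $\eta$-quasisymmetric homeomorphism of $\mathbb C$, with $\eta$ independent of $U$. Using this extension on each $U$, we obtain a homeomorphism $\widetilde h$ that is uniformly quasiconformal off $J$.

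Fix $x\in J$ and a small $r$, and put $\sigma(r)=|h(J\cap\overline B(x,r))|$. Given $y\in U\cap\overline B(x,r)$, choose $z\in\partial U$ on the segment $[x,y]$, and $z'\in\partial U$ with $|z-z'|=|z-y|/2$. Then
$$|\widetilde hy-hz|\le\eta(2)|hz-hz'|\le\eta(2)\sigma(2r)\lesssim\sigma(r).$$
So $\widetilde h(\overline B(x,r))\subset B(hx,K\sigma(r))$ with $K$ uniform.

The same estimate for the inverse, together with the quasisymmetry of $h^{-1}$, gives $\widetilde h(B(x,r))\supset B(hx,c\sigma(r))$ with $c>0$ uniform. The metric dilatation of $\widetilde h$ is thus bounded everywhere, and $\widetilde h$ is quasiconformal. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

Let $g$ be a hyperbolic anti-rational map with gasket Julia set. Lemma 2.1 and the last assertion of Lemma 2.2 hold for $g$ with the same proofs. So $g$ matches the small rungs of $e$ with those of $ge$, distorts their sizes boundedly, and exchanges left and right. Therefore
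$$\beta(ge)=1/\beta(e).$$
If all attracting cycles have odd period, each periodic oriented edge is fixed by an odd iterate, and so has bias $1$. Then $J(g)$ is balanced.

This applies to $g_\Theta$ for polyhedral $\Theta$, since all its attracting cycles are fixed points. Theorem A now gives both assertions about polyhedral graphs.

For the converse, suppose $\Theta$ is not polyhedral. If $\Theta$ is a triangle, the Julia set is a circle, which has non-quasisymmetric homeomorphisms. Otherwise two vertices $v,w$ disconnect $\Theta$. We twist along this cut; compare the non-rigidity results of [HL].

Let $R_v,R_w$ be the corresponding reflections and put $E=\langle R_v,R_w\rangle$. In a suitable coordinate their mirrors are concentric circles or parallel lines. The closed annulus or strip $\Pi$ between them is a strict fundamental domain for $E$ off its limit set $\Lambda_E$.

The set $\Lambda_\Theta\cap\Pi$ is the part of $\Lambda_\Theta$ in the remaining closed discs of the packing. It therefore splits into disjoint nonempty compact sets $X_0,Y_0$. Put $X=EX_0\cup\Lambda_E$. The map $\tau$ equal to $R_vR_w$ on $X$ and to the identity on $EY_0$ is a homeomorphism of $\Lambda_\Theta$. Fix $x\in X_0$. Its orbit $\tau^mx$ converges to a fixed point $\xi\in\Lambda_E$.

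Choose a loxodromic $\gamma\in H_\Theta$ with both fixed points outside $X$. After replacing $\gamma$ by a power, the sets $\gamma^nX$, $n\ge1$, are disjoint and shrink to a point. For any integers $m_n$, define a homeomorphism by $\gamma^n\tau^{m_n}\gamma^{-n}$ on $\gamma^nX$ and by the identity elsewhere.

Give $\Lambda_\Theta$ the metric transported from $J(g_\Theta)$, and let $\delta_n$ be the distance between $\gamma^nx$ and $\gamma^n\xi$. Choose $m_n$ so that their images are at distance less than $\delta_n^{\,n}$. The inverse homeomorphism is then not Hölder. Quasisymmetries of bounded connected spaces are Hölder [He, Corollary 11.5], so $\mathrm{QS}\ne\mathrm{Homeo}$. ∎

## 6. Prescribing the bias

Let $\phi$ be an iterate of $f$ or an orientation-preserving homeomorphism of $J$. Extend $\phi|_J$ to each component by coning in the fixed disc coordinates, preserving the radial coordinate. The extension $\widehat\phi$ is an orientation-preserving branched covering, branched only at centres. Its local injectivity along $J$ follows from Lemma 2.2(c).

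Now let $G\subset\Gamma$ be a finite connected subgraph. Choose such a map $\phi_P$ for each face $P$, so that the maps on the two sides of each oriented edge of $G$ send it to the same oriented edge. The maps $\widehat\phi_P|_{\overline P}$ glue to a continuous map $F$.

Across an edge of $G$, the two sides go to different sides of the image edge, because all the maps preserve orientation. Thus $F$ is again a branched covering, obtained by coning and branched only at centres. It satisfies $F^{-1}J=J$ and the conclusion of Lemma 2.1.

Call $F$ a *model* if every oriented edge eventually lands in a finite set of fixed oriented edges.

**Proposition 6.1.** *For every model $F$, there are a postcritically finite hyperbolic rational map $R$ with gasket Julia set and an orientation-preserving homeomorphism $h:J\to J(R)$ such that $hF=Rh$.*

*Proof.* Let $S_0$ be the union of the fixed edges. The map $F$ is the identity on $S_0$. The finite graphs $S_n=F^{-n}S_0$ increase to $\Gamma$.

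A vertex $U$ of $S_0$ has infinitely many edges, all of which eventually land on fixed ones. So $F|_{\partial U}$ is not injective, and the centre of $U$ is critical. Thus every centre lands on a fixed critical point. Choose a finite forward-invariant set $Q$ of at least four centres, containing the critical values and the vertices of $S_0$.

We use Thurston's theorem with marked points [DH; BCT]. It states that a postcritically finite branched covering $(F,Q)$, whose orbifold is not of type $(2,2,2,2)$, is equivalent to a rational map provided every multicurve in $\widehat{\mathbb C}\setminus Q$ has Thurston matrix of spectral radius less than $1$. The exceptional orbifold is excluded here by the fixed critical points.

**No obstruction.** We use the intersection count of Pilgrim and Tan [PT], as in [LLMM, LZ2]. Suppose a multicurve has Thurston matrix $\mathsf T$ of spectral radius at least $1$. We may assume $\mathsf T$ is irreducible.

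Let $\mathsf N_{\sigma\tau}$ count the components of $F^{-1}\tau$ homotopic to $\sigma$. The entry $\mathsf T_{\sigma\tau}$ counts the same components with weight $1/\deg$. Let $v_\tau$ be the minimal number of intersections with $S_0$ in the class of $\tau$. Since $F$ is the identity on $S_0$,
$$\sum_\sigma v_\sigma\mathsf N_{\sigma\tau}\le v_\tau.\tag{6.1}$$

By Lemma 2.5(b), there is a finite connected subgraph $Y$ containing $Q$ and no edge of $S_0$. Every essential nonperipheral curve meets $Y$, and $Y\subset S_n$ for large $n$. Each $\tau$ has an essential nonperipheral lift under $F^n$, so $v_\tau>0$.

By (6.1), $\mathsf N$ has spectral radius at most $1$. As $\mathsf T\le\mathsf N$, the Perron–Frobenius theorem gives $\mathsf T=\mathsf N$. So all the degrees involved equal $1$.

Hence, for some large $n$, a minimal representative $\tau$ has a degree-one lift $\tau'$ under $F^n$ that is homotopic to $\tau$. This lift meets $S_n$ in exactly $v_\tau$ points and avoids its vertices. But it meets $S_0$ in at least $v_\tau$ points and also meets an edge of $Y$. This is a contradiction.

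**A semiconjugacy.** We obtain a rational map $R$ and an isotopy $(h_t)_{0\le t\le1}$ relative to $Q$ with $h_0F=Rh_1$. The map $R$ is postcritically finite and hyperbolic. Lift the isotopy so that $h_tF=Rh_{t+1}$ for all $t\ge0$. We now run the usual pullback argument.

Give $X=\widehat{\mathbb C}\setminus h_0Q$ its hyperbolic metric. For $x\in J$, let $\ell_x$ be the geodesic homotopic to the track $(h_tx)_{0\le t\le1}$ relative to its endpoints. These geodesics have bounded length. They lie in a compact set $Z\subset X$ with $R^{-1}Z\subset Z$, and $R$ is uniformly expanding on $R^{-1}Z$.

The $R^n$-lift of $\ell_{F^nx}$ from $h_nx$ to $h_{n+1}x$ therefore has exponentially small length. So $h_n|_J$ converges uniformly to a map $h$ with $hF=Rh$. Its image is
$$\lim_{n\to\infty}R^{-n}(h_0J)=J(R).$$
Concatenating the lifts gives a path $\omega_x$ in $Z$ from $h_0x$ to $hx$, of uniformly bounded length.

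**Injectivity.** Suppose $hx=hy$. The tails of $\omega_x$ and $\omega_y$ form a path from $h_nx$ to $h_ny$. Its image under $R^n$ is $\omega_{F^nx}$ followed by the reverse of $\omega_{F^ny}$.

Since $R^nh_n=h_0F^n$, the points $x,y$ are joined by an $F^n$-lift of $h_0^{-1}$ of this image path. As $n$ varies, the paths being lifted form an equicontinuous family in the compact set $h_0^{-1}Z$. So each is homotopic in $\widehat{\mathbb C}\setminus Q$, relative to its endpoints, to a path meeting $S_0$ at most $N$ times, with $N$ independent of $n$.

Lifting the homotopy, we join $x$ to $y$ by a path that meets $S_n$ at most $N$ times and avoids its vertices. Given $m$, choose $n$ with $\Gamma_m\subset S_n$. The path then passes through a chain of at most $N+1$ closed faces of $\Gamma_m$. Consecutive faces share an edge, and hence a point of $J$. So
$$|x-y|\le(N+1)\,\mathrm{mesh}(\Gamma_m).$$
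Letting $m\to\infty$ gives $x=y$.

By Lemma 2.6, $J(R)$ is a gasket. Conjugating $R$ by $z\mapsto\bar z$ if necessary, we may assume that $h$ preserves orientation. ∎

Replace $f$ by an iterate that fixes every periodic component. For a vertex or oriented edge, let $\pi$ denote its eventual fixed image under $f$.

**Proposition 6.2.** *Let $\beta_0$ be any positive rational function on the fixed oriented edges with $\beta_0(\bar e)=1/\beta_0(e)$. There are a postcritically finite hyperbolic rational map $R$ and an orientation-preserving homeomorphism $h:J\to J(R)$ such that*
$$\beta(he)=\beta_0(\pi e)\quad\text{for every oriented edge }e.$$

*Proof.* For large $m$, every fixed edge lies on a cycle of $\Gamma_m$, and no closed face of $\Gamma_m$ contains two fixed contact points. Choose an orientation of each fixed edge $e$. The faces $P_\pm(e)$ on the two sides of these edges are then all distinct.

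Choose $N\ge1$ with $f^N=\pi$ on $\Gamma_m$. Choose integers $n_P\ge N$, one for each face, such that
$$n_{P_+(e)}/n_{P_-(e)}=\beta_0(e)/\beta(e).$$
The maps $\phi_P=f^{n_P}$ agree on the edges of $\Gamma_m$. They define a model $F$ whose eventual image map is again $\pi$. Apply Proposition 6.1.

At a fixed edge, $F$ shifts the feet by $n_{P_\pm(e)}m_\pm$, where $m_\pm$ are the shifts of $f$ in (3.1). Formula (3.2) for $R$ gives $\beta(he)=\beta_0(e)$. The invariance of $\beta$ under $R$ gives the assertion for all edges. ∎

**Proof of Theorem C(1),(2).** The finite set of values of $\beta$ is closed under inversion. By Theorem A it is a quasisymmetry invariant. Proposition 6.2 realizes infinitely many such sets.

For each resulting map, draw the graph $\Gamma_0$ of Lemma 2.5 using internal rays. It is a connected invariant graph containing the postcritical set. It has zero entropy, since each edge maps homeomorphically to an edge. By Park's theorem [Pa, Theorem A], a postcritically finite hyperbolic map with such a graph has Julia set of Ahlfors-regular conformal dimension one. This proves (1).

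Taking $\beta_0\equiv1$ gives a balanced gasket. The remaining assertions of (2) follow from Theorem A. ∎

## 7. A rigid Apollonian Julia set

We prove Theorem C(3). Let $\Lambda$ be the Apollonian gasket. Its reflection group $H$ is the free product of four groups of order two, with generators $a,b,c,d$. By [LLMM], $\Lambda$ is homeomorphic to a hyperbolic gasket, so Section 6 applies to it. Moreover, $\mathrm{Homeo}(\Lambda)=S_4\ltimes H$ [LLMM, Theorem 3.8].

For each generator $s$, let $U_s$ be the one initial disc moved by $s$. Its stabilizer is generated by the other three letters. Give the disc $wU_s$ the *colour* $s$. The colour-preserving homeomorphisms are exactly the elements of $H$.

Let $\Delta$ be the complete graph on the four initial discs. Then $\Gamma=\bigcup_{w\in H}w\Delta$. The union of the graphs $w\Delta$ over words of length at most four is a triangulation $G$. Its faces $P_w$ are indexed by the reduced words $w$ of length five. The part of $\Gamma$ in $\overline{P_w}$ is the union of the graphs $wv\Delta$ with $wv$ reduced.

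### The model

Parse a reduced word from left to right into *free letters* and *blocks*, as follows.

- If the next unread letter is $d$, it is a free letter.
- Otherwise that letter starts a block. The block has four letters if the unread part begins with $abd$, $bcd$ or $cad$, and two letters otherwise.

The end of the word may cut the last block short, to one or three letters. In that case call the word *open*.

Let $\Phi(w)\in H$ be obtained by deleting the first block, with $\Phi(1)=1$ and $\Phi(d)=d$. For every letter $s$,
$$\Phi(ws)\in\{\Phi(w),\Phi(w)s\}.$$
Hence $wU_s\mapsto\Phi(w)U_s$ is a well-defined map of $\Gamma$ sending edges to edges.

If $w$ has length five and $wv$ is reduced, then $\Phi(wv)=\Phi(w)v$. The element $\Phi(w)w^{-1}$ has even length, so it preserves orientation. The maps $\phi_{P_w}=\Phi(w)w^{-1}$ therefore glue as in Section 6, and they induce the graph map just defined.

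Let $\epsilon(w)$ be the number of free letters of $w$ modulo $2$. Iterating $\Phi$ eventually sends $w$ to $d^{\epsilon(w)}$. So we have a model, with fixed graph $\Delta\cup d\Delta$ and eventual image map
$$\pi(wU_s)=d^{\epsilon(w)}U_s.$$
Realize it by Proposition 6.1. Then apply Proposition 6.2 with $\beta_0$ injective on the fixed oriented edges, for example by using distinct primes and their reciprocals. Let $R$ be the resulting rational map.

### Triviality of the quasisymmetry group

Let $u$ be a quasisymmetry of $J(R)$, viewed as a homeomorphism of $\Lambda$.

If $u$ reversed orientation, Theorem A would give $\pi(ue)=\pi(\bar e)$ for all $e$. Then $\pi(uU)=\pi(V)$ for every neighbour $V$ of $U$. This is impossible, because $U$ has two adjacent neighbours, and these have different images under $\pi$.

So $u$ preserves orientation, and Theorem A gives $\pi u=\pi$. In particular, $u$ preserves colours. It is therefore an element of $H$ of even length, and $\epsilon(uw)=\epsilon(w)$ for all $w$.

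Put $\alpha(w)=\epsilon(w)+\epsilon(wd)\bmod 2$, so that $\alpha(uw)=\alpha(w)$. The parsing rule gives the following facts.

1. For $s\in\{a,b,c\}$, exactly one of $w$ and $ws$ is open.
2. If $w$ is open, then $\alpha(w)=0$.
3. If $w$ is open and ends in $d$, then $\alpha(wa)=\alpha(wb)=\alpha(wc)=1$.
4. If $w$ is open and ends in $x$, where $(x,y,z)$ is a cyclic permutation of $(a,b,c)$, then $\alpha(wy)=0$ and $\alpha(wz)=1$.

Thus $w$ is open exactly when the triple $(\alpha(wa),\alpha(wb),\alpha(wc))$ is nonzero. In that case the triple determines the last letter of $w$, since a nonconstant cyclic binary triple has exactly one place where $0$ is followed by $1$. Consequently, if $w$ is open, then $uw$ is open and has the same last letter.

Suppose $u\ne1$, and write $u^{-1}=s_1\cdots s_n$ in reduced form. Since $n\ge2$, some $s_i$ differs from $d$. By fact 1, some prefix $w=s_1\cdots s_j$ is open. Then $uw=s_n\cdots s_{j+1}$ is open as well. Both words are therefore nonempty, and their last letters $s_j$ and $s_{j+1}$ agree. This contradicts reducedness. Hence $u=1$. ∎
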